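\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\Dom}{\mathfrak{D}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Bifurcations of thresholds under localized non-Hermitian perturbations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cH=\cH'-\partial_t^2$ be a self-adjoint elliptic operator on a cylinder $\omega\times\R$. The discrete eigenvalues of $\cH'$ are thresholds in the spectrum of $\cH$. Borisov, Zezyulin and Znojil described the eigenvalues and resonances into which a threshold of multiplicity $n$ splits under a small localized non-symmetric perturbation. We give a short self-contained proof of their result in its full generality. The main step shows that the poles of the continued resolvent are exactly the eigenvalues of an $n\times n$ matrix that does not depend on the spectral parameter. This matrix comes from a single Neumann series. The number of the poles, their asymptotics and their nature are then read off from it. We also sharpen one error estimate and correct a few details of the original statements.
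\end{abstract}

\section{Introduction}

\paragraph{Physical context and motivation.}
In a straight waveguide, each transverse eigenvalue is a threshold, that is, an energy at which a new mode starts to propagate. A weak defect with gain or loss can turn a threshold into localized states with complex energies, whose real parts may lie in the continuum. These states decay very slowly, so explicit criteria for their existence are useful. Optical and condensate models of this kind are discussed in \cite{BZZ}.

\paragraph{Mathematical context.}
The usual approach to weak coupling goes back to Simon \cite{Si}. One splits the free resolvent into a finite rank pole and a regular part, and removes the latter by a Neumann series. What remains is a finite-dimensional equation, which is nonlinear in the spectral parameter. Gadyl'shin treated abstract non-symmetric perturbations on the line \cite{Ga1} and in a cylinder \cite{Ga2}. For a slightly twisted waveguide, Bruneau, Miranda and Popoff \cite{BMP} combined this reduction with the Rouch\'e theorem and bounded the number of resonances at a multiple threshold. The same two tools are used for complex potentials in the recent paper \cite{BHSW}.

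The general result for cylinders is due to Borisov, Zezyulin and Znojil \cite{BZZ}. It allows unbounded cross-sections, arbitrary multiplicities and abstract perturbations, and it covers both continuations of the resolvent at an internal threshold. Their proof leads to a nonlinear eigenvalue problem $\det(k+\e\rM_\e(k))=0$, which is analyzed by means of a Jordan form and seven applications of the Rouch\'e theorem. The later works \cite{BZ1}, \cite{BZ2} concern other perturbations and other types of thresholds. We know of no other proof of the result of \cite{BZZ}.

\paragraph{Model and results.}
We prove the five theorems that make up this result and avoid the nonlinear eigenvalue problem altogether. We keep the splitting of the free resolvent, but add one term, a divided difference in $k$, to the equation solved by the Neumann series. The reduced equation then becomes $(k-\rK)a=0$ with a matrix $\rK$ \emph{independent of $k$}. There are $n$ poles because $\rK$ has $n$ eigenvalues, and the associated states are given by its eigenvectors. The asymptotics follow from its characteristic polynomial by one inequality and one rescaling.

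The underlying ideas are classical. Splitting a linear factor off a holomorphic operator function is a basic tool in the theory of operator pencils \cite{MM}, \cite{Ma}. Mennicken and Motovilov \cite{MeMo} used such a factorization, obtained from a nonlinear operator equation, to realize resonances of operator matrices as eigenvalues. Our linear equation imitates the proof of the Weierstrass division theorem by a geometric series \cite{GR}, and our rescaling is the one suggested by the Newton diagram, cf.\ \cite{MBO}. The contribution of this paper is the observation that one such division, applied directly to the resolvent equation, replaces both the reduction and the counting of poles. None of the results just cited is used in the proofs.

\paragraph{Organization of the paper.}
Section~\ref{s2} contains the statements and compares them with those of \cite{BZZ}. The examples in Section~\ref{s3} justify the corrections. The proof occupies Sections~\ref{s4}--\ref{s6}.

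\section{Problem and results}\label{s2}

\subsection{Problem}

Let $\omega\subseteq\R^{d-1}$, $d\geqslant2$, be a bounded or unbounded domain. We put $\Omega:=\omega\times\R$ and write its points as $x=(x',t)$. Let $\cH'$ be the lower-semibounded self-adjoint operator in $L_2(\omega)$ generated by a uniformly elliptic expression
\[
-\sum_{i,j=1}^{d-1}\partial_iA_{ij}\partial_j+\iu\sum_{j=1}^{d-1}(A_j\partial_j+\partial_jA_j)+A_0
\]
with real coefficients and the Dirichlet or Robin condition. The unperturbed operator in $L_2(\Omega)$ is $\cH:=\cH'\otimes I+I\otimes(-\partial_t^2)$. We need only two features of the setting of \cite{BZZ}.
\begin{itemize}
\item The inclusion $\Dom(\cH)\subseteq W_2^2(\Omega)$ holds. The definition of the perturbed operator rests on it, both there and here.
\item Below some constant $c_0$, the spectrum of $\cH'$ consists of finitely many eigenvalues $\Lambda_1\leqslant\ldots\leqslant\Lambda_m$, with orthonormal eigenfunctions $\psi_1,\ldots,\psi_m$.
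\end{itemize}
The inclusion is continuous by the closed graph theorem. Applied to $e^{-t^2}\psi_j(x')$, it gives $\psi_j\in W_2^2(\omega)$.

For a fixed $\vartheta>0$ we introduce the weighted spaces
\[
X:=L_2(\Omega,e^{\vartheta|t|}dx),\qquad Y:=W_2^2(\Omega,e^{-\vartheta|t|}dx).
\]
Let $\cL_1,\cL_2,\cL_3(\e):Y\to X$ be linear operators bounded uniformly in a small parameter $\e>0$. No symmetry or compactness is assumed. The perturbed operator is
\[
\cH_\e:=\cH+\e\cL,\qquad \cL:=\cL_1+\e\cL_2+\e^2\cL_3(\e),\qquad\Dom(\cH_\e):=\Dom(\cH).
\]

We fix a sign $\tau=\pm1$ and a threshold $\Lambda_p$ of multiplicity $n$, so that
\[
J:=\{j:\Lambda_j=\Lambda_p\}=\{p,\ldots,p+n-1\}.
\]
We replace $c_0$ by $\min\{c_0,\Lambda_p+\vartheta^2/4\}$ and decrease $m$ accordingly. This puts no restriction on $\cH$ or $\cL$. For a function $g$ on $\Omega$ we write
\[
g_j(t):=(g(\cdot,t),\psi_j)_{L_2(\omega)},\qquad g^\bot:=g-\sum_{j=1}^mg_j\psi_j.
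\]
The spectral projections of $\cH'$ commute with $\cH$. Hence $\cH$ acts on $g_j$ as $-\partial_t^2+\Lambda_j$, and on $g^\bot$ as a self-adjoint operator $\cH^\bot\geqslant c_0$.

\subsection{Main results}

Throughout the paper $\lambda:=\Lambda_p-k^2$. With the principal branch of the square root, we let
\[
\kappa_j(k):=
\begin{cases}
-\iu\tau\sqrt{\Lambda_p-\Lambda_j-k^2},& j<p,\\
k,& j\in J,\\
\sqrt{\Lambda_j-\Lambda_p+k^2},& p+n\leqslant j\leqslant m.
\end{cases}
\]
We fix $b<\vartheta/2$ exceeding all the numbers $\RE\kappa_j(0)$. Then we take $\delta>0$ so small that $\delta^2$ is less than the distance from $\Lambda_p$ to $c_0$ and to the other thresholds, and that $|\RE\kappa_j(k)|<b$ for $|k|\leqslant\delta$. Let $B_\delta:=\{k\in\C:|k|<\delta\}$.

For $j<p$, the sign of $\RE\kappa_j$ is that of $-\tau\IM k^2$. Therefore all $\RE\kappa_j$ are positive exactly on the set
\[
\Pi:=
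\begin{cases}
\{k\in B_\delta:\RE k>0\},& p=1,\\
\{k\in B_\delta:\RE k>0,\ \tau\IM k<0\},& p>1.
\end{cases}
\]

Given $k\in B_\delta$, we call a function $u=\sum_{j=1}^mu_j\psi_j+u^\bot$ \emph{outgoing} if $u^\bot\in\Dom(\cH^\bot)$, $u_j\in W_2^2(\R,e^{-\vartheta|t|}dt)$, and
\begin{equation}\label{out}
u_j(t)=c_j^\pm e^{-\kappa_j|t|}+O(e^{-\vartheta|t|/2}),\qquad t\to\pm\infty,
\end{equation}
with some constants $c_j^\pm$. Such a function lies in $Y$ and obeys the boundary condition. We apply $\cH$ to it as a differential expression, term by term, and study the equation
\begin{equation}\label{eq}
(\cH+\e\cL-\lambda)u=f,\qquad f\in X.
\end{equation}
In all statements below, $\e$ is sufficiently small.

\begin{theorem}\label{t1}
There is a meromorphic family of bounded operators $\cR(k):X\to Y$, $k\in B_\delta$, with the following properties.
\begin{enumerate}
\item If $k$ is not a pole, then $u=\cR(k)f$ is the unique outgoing solution of \eqref{eq}. Its components $u_j$, $u^\bot$ and the amplitudes $c_j^\pm$ are meromorphic in $k$.
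\item If $k\in\Pi$ is not a pole, then $\lambda$ is in the resolvent set of $\cH_\e$, and $\cR(k)$ is the restriction of $(\cH_\e-\lambda)^{-1}$ to $X$.
\item If $k$ is a pole, then \eqref{eq} with $f=0$ has a non-trivial outgoing solution.
\end{enumerate}
The family depends on $\tau$ if and only if $p>1$.
\end{theorem}

We index the coordinates in $\C^n$ by $J$ and define an injective operator $\Psi:\C^n\to Y$ and a surjective operator $\ell:X\to\C^n$ by
\[
\Psi a:=\sum_{j\in J}a_j\psi_j,\qquad(\ell g)_j:=\frac12\int_\R g_j(t)\,dt.
\]
The regular part of the free resolvent is
\begin{equation}\label{G}
\begin{gathered}
\cG(k)g:=\sum_{j=1}^m(E_j*g_j)\psi_j+(\cH^\bot-\lambda)^{-1}g^\bot,\\
E_j(t):=\frac{e^{-\kappa_j|t|}}{2\kappa_j}\quad(j\notin J),\qquad
E_j(t):=\frac{e^{-k|t|}-1}{2k}\quad(j\in J).
\end{gathered}
\end{equation}
Here and below, quotients with a removable singularity are extended by continuity. Lowering $c_0$ has not changed $\cG(k)$, because on each mode moved into $g^\bot$ the resolvent of $\cH^\bot$ is the convolution with the same $E_j$. We introduce the $n\times n$ matrices
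\[
\rM_1:=-\ell\cL_1\Psi,\qquad\rM_2:=\ell\big(\cL_2-\cL_1\cG(0)\cL_1\big)\Psi.
\]
Let $\mu_1,\ldots,\mu_N$ be the distinct eigenvalues of $\rM_1$ and $q_1,\ldots,q_N$ their algebraic multiplicities. The \emph{multiplicity} of a pole of $\cR$ is the rank of its residue.

\begin{theorem}\label{t2}
Counted with multiplicity, the poles of $\cR$ in $B_\delta$ are exactly the eigenvalues of an $n\times n$ matrix
\begin{equation}\label{K}
\rK=\e\rM_1-\e^2\rM_2+O(\e^3).
\end{equation}
Thus there are $n$ poles. They can be labelled so that
\begin{equation}\label{first}
k_{ij}=\e\mu_i+O(\e^{1+1/q_i}),\qquad i=1,\ldots,N,\quad j=1,\ldots,q_i.
\end{equation}
\end{theorem}

From now on we fix $i$ and write $\mu:=\mu_i$, $q:=q_i$, $\lambda_{ij}:=\Lambda_p-k_{ij}^2$. Let $r\in\{0,1,\ldots,\infty\}$ be the order of vanishing at $\mu$ of the polynomial
\[
Q(z):=\frac{\partial}{\partial\e}\det(z-\rM_1+\e\rM_2)\Big|_{\e=0}.
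\]
If $2r<q$, we put
\[
\gamma:=\frac{Q^{(r)}(\mu)}{r!\,\prod_{l\ne i}(\mu-\mu_l)^{q_l}}\ne0,\qquad\eta:=\e^{1/(q-r)},
\]
and denote by $\zeta_{r+1},\ldots,\zeta_q$ the roots of the equation $\zeta^{q-r}=-\gamma$.

\begin{theorem}\label{t3}
If $2r\geqslant q$, in particular if $Q\equiv0$, then for all $j$
\begin{equation}\label{a1}
k_{ij}=\e\mu+O(\e^{1+2/q}),\qquad\lambda_{ij}=\Lambda_p-\e^2\mu^2+O(\e^{2+2/q}).
\end{equation}
If $2r<q$, the poles can be labelled so that for $1\leqslant j\leqslant r$
\begin{equation}\label{a2}
k_{ij}=\e\mu+O(\e^{1+1/r}),\qquad\lambda_{ij}=\Lambda_p-\e^2\mu^2+O(\e^{2+1/r}),
\end{equation}
and for $r<j\leqslant q$
\begin{equation}\label{a3}
\begin{aligned}
k_{ij}&=\e(\mu+\eta\zeta_j)+O(\e\eta^2),\\
\lambda_{ij}&=\Lambda_p-\e^2(\mu+\eta\zeta_j)^2+O\big(\e^2\eta^2(|\mu|+\eta)\big).
\end{aligned}
\end{equation}
\end{theorem}

The number $\lambda_{ij}$ is called an \emph{eigenvalue} if, for $k=k_{ij}$ and $f=0$, equation \eqref{eq} has a non-trivial outgoing solution in $W_2^2(\Omega)$. Otherwise it is called a \emph{resonance}. To state the criteria, we set $\zeta_j:=0$ in cases \eqref{a1} and \eqref{a2}, and define
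\[
\alpha:=\begin{cases}\RE\mu,&\RE\mu\ne0,\\ \RE\zeta_j,&\RE\mu=0,\end{cases}
\qquad
\beta:=\begin{cases}\IM\mu,&\IM\mu\ne0,\\ \IM\zeta_j,&\IM\mu=0.\end{cases}
\]

\begin{theorem}\label{t4}
Let $p=1$. Then $\lambda_{ij}$ is an eigenvalue if $\alpha>0$, and a resonance if $\alpha<0$.
\end{theorem}

\begin{theorem}\label{t5}
Let $p>1$.
\begin{enumerate}
\item If $\alpha>0$ and $\tau\beta<0$, then $\lambda_{ij}$ is an eigenvalue.
\item If $\alpha<0$, then $\lambda_{ij}$ is a resonance.
\item Let $q=1$, $\alpha>0$, $\tau\beta>0$, and let $\mathbf e$ be an eigenvector of $\rM_1$ for $\mu$. If
\begin{equation}\label{gold}
\int_\Omega e^{\pm\kappa_s(0)t}\,\overline{\psi_s(x')}\,(\cL_1\Psi\mathbf e)(x)\,dx\ne0
\end{equation}
for some $s<p$ and one of the two signs, then $\lambda_{i1}$ is a resonance.
\end{enumerate}
\end{theorem}

\subsection{Discussion of the results}

Theorems~\ref{t1}--\ref{t5} correspond to the theorems with the same numbers in the arXiv version of \cite{BZZ}. There $\cR$, $\cG(0)$, $\rM_2$ are denoted by $\cR_{\e,\tau}$, $\cG_{p,\tau}$, $\rM_{2,\tau}$. Our sign conditions on $\alpha$ and $\beta$ abbreviate the alternatives listed there. Formula \eqref{out} implies the form $e^{-\kappa_j|t|}\big(c_j^\pm+O(e^{-\tilde\vartheta|t|})\big)$ used there, with $\tilde\vartheta=\vartheta/2-b$.

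Two statements are stronger than the original ones. The first is the existence of $\rK$. The second is the exponent $2/q$ in \eqref{a1}, which improves the exponent $1/r$ of \cite{BZZ} when $q<2r<\infty$.

In the following places the printed statements need a correction, and we prove the corrected form.
\begin{enumerate}
\item The asymptotics of $u_j$ is asserted in \cite{BZZ} also for the modes with $\Lambda_j\geqslant\Lambda_p+\vartheta^2/4$, where it is false in general; see Subsection~\ref{ex1}. We have included these modes in $u^\bot$. Projecting $u^\bot$ onto them shows that their coefficients are meromorphic with values in $W_2^2(\R)$.
\item The number of poles is misprinted as $N$. The proof in \cite{BZZ} gives $n$ and counts the zeros of a determinant. By Remark~\ref{rem}, the orders of these zeros are our multiplicities. They need not be the orders of the poles; see Subsection~\ref{ex2}.
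\item It is asserted in \cite{BZZ} that $r<q$ whenever $Q\not\equiv0$. This can fail; see Subsection~\ref{ex2}. Theorem~\ref{t3} covers every $r$.
\item The rest are misprints. The factor $r!$ belongs in the denominator of $\gamma$. The cross term $-2\e^2\eta\mu\zeta_j$ in $\lambda_{ij}$ is printed without $\mu$. Some mode indices are misprinted in the counterparts of \eqref{out} and \eqref{gold}. Finally, the last part of Theorem~\ref{t5} is printed with $\tau\IM\mu<0$ instead of $\tau\IM\mu>0$, which contradicts its first part.
\end{enumerate}

\section{Examples}\label{s3}

This section is not used in the proofs.

\subsection{Strongly decaying modes}\label{ex1}

Let $\cH'\psi=\Lambda\psi$ with $\Lambda\geqslant\Lambda_p+\vartheta^2/4$, and let $k\in(0,\delta)$ be different from the poles. Choose $\sigma$ with $\vartheta/2<\sigma<\kappa:=\sqrt{\Lambda-\Lambda_p+k^2}$. The function $u=\psi(x')/\cosh\sigma t$ is outgoing, and $f:=(\cH_\e-\lambda)u$ lies in $X$. Hence $u=\cR(k)f$, but $u$ decays more slowly than $e^{-\kappa|t|}$.

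The same can happen for $f=0$. Let $\Lambda>\Lambda_p+\vartheta^2/4$, take $u$ as above with $k=0$, and choose $\cL=\cL_1$ of rank one with $\cL_1u=0$ and $\cL_1\psi_p=(\cH-\Lambda_p)u$. Then $\psi_p-\e u$ is an outgoing solution of the homogeneous equation.

\subsection{Multiple thresholds}\label{ex2}

If $\cL=0$, then $\cR(k)=k^{-1}\Psi\ell+\cG(k)$. The only pole has order one and multiplicity $n$.

Since $\Psi$ is injective and $\ell$ is surjective, every pair $\rM_1$, $\rM_2$ arises from suitable finite rank operators $\cL_1$, $\cL_2$. For $\rM_1=\rM_2=\operatorname{diag}(0,1)$ we get $Q(z)=z$, so that $r=q=1$ at $\mu=0$.

\section{Meromorphic continuation}\label{s4}

\subsection{Auxiliary lemmata}

The first lemma describes the outgoing solutions of the unperturbed equation in a form that is regular at $k=0$.

\begin{lemma}\label{l1}
The family $\cG(k):X\to Y$ is bounded and holomorphic in $B_\delta$. For $k\in B_\delta$ and $g\in X$, the outgoing solutions of $(\cH-\lambda)u=g$ are exactly the functions
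\begin{equation}\label{free}
u=\Psi a+\cG(k)g,\qquad\text{where } a\in\C^n,\quad ka=\ell g.
\end{equation}
Their amplitudes are
\begin{equation}\label{amp}
\begin{aligned}
c_j^\pm&=\frac1{2\kappa_j}\int_\R e^{\pm\kappa_jy}g_j(y)\,dy,&&j\notin J,\\
c_j^\pm&=a_j+\int_\R\frac{e^{\pm ky}-1}{2k}\,g_j(y)\,dy,&&j\in J.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The last term in \eqref{G} is bounded and holomorphic with values in $\Dom(\cH)\subset Y$, because $\cH^\bot\geqslant c_0$. For the other terms, $|E_j|+|\partial_tE_j|\leqslant Ce^{b|t|}$ uniformly in $k$. Since $b<\vartheta/2$, the function $v:=E_j*g_j$ satisfies
\[
|v(t)|+|v'(t)|\leqslant Ce^{b|t|}\int_\R e^{b|y|}|g_j(y)|\,dy\leqslant Ce^{b|t|}\|g\|_X.
\]
By the Cauchy inequalities, the same bounds with the factor $\delta^{-\nu}$ hold for the $\nu$th Taylor coefficients in $k$. So the maps $g\mapsto v$ and $g\mapsto v'$ into $L_2(\R,e^{-\vartheta|t|}dt)$ are bounded and holomorphic. The same follows for $v''$, which equals $\kappa_j^2v-g_j$ for $j\notin J$ and $k^2v+k(\ell g)_j-g_j$ for $j\in J$.

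The equation $(\cH-\lambda)u=g$ splits into $u^\bot=(\cH^\bot-\lambda)^{-1}g^\bot$ and the equations $-u_j''+\kappa^2u_j=g_j$, where $\kappa=\kappa_j$. The latter has the solutions
\[
v_\pm(t):=\int_t^{\pm\infty}\frac{\sinh\kappa(t-y)}{\kappa}\,g_j(y)\,dy.
\]
The kernel is $O(e^{b|t-y|})$, so $v_\pm=O(e^{-\vartheta|t|/2})$ as $t\to\pm\infty$ by the Cauchy--Schwarz inequality. No non-zero solution of the homogeneous equation decays this fast at either end. Hence $u_j$ is a solution obeying \eqref{out} if and only if
\[
u_j=c_j^+e^{-\kappa t}+v_+=c_j^-e^{\kappa t}+v_-.
\]
These two expressions agree if and only if
\[
c_j^-e^{\kappa t}-c_j^+e^{-\kappa t}=\int_\R\frac{\sinh\kappa(t-y)}{\kappa}\,g_j(y)\,dy\qquad\text{for all } t.
\]
For $\kappa\ne0$ this means that $c_j^\pm=\frac1{2\kappa}\int e^{\pm\kappa y}g_j\,dy$, and then $u_j=\frac1{2\kappa}e^{-\kappa|\cdot|}*g_j$. This is the claim, with $a_j=(\ell g)_j/k$ if $j\in J$. For $\kappa=0$ it means that $\int g_j\,dy=0$ and $c_j^\pm=a_j\pm\frac12\int yg_j\,dy$ with an arbitrary $a_j$. Then $u_j=a_j+\frac12(v_++v_-)=a_j+E_j*g_j$, which is again the claim.
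\end{proof}

The second lemma is the main step.

\begin{lemma}\label{l2}
There are a holomorphic family of operators $\cV(k)=I+O(\e)$ in $X$, with the estimate uniform in $k\in B_\delta$, and an operator $\cW=-\e\cL_1\Psi+O(\e^2):\C^n\to X$ independent of $k$, with the following properties. The matrix $\rK:=\ell\cW$ satisfies \eqref{K}. For every $k\in B_\delta$, the outgoing solutions of \eqref{eq} are exactly the functions
\begin{equation}\label{red}
u=\Psi a+\cG(k)g,\qquad\text{where}\quad g=\cW a+\cV(k)f,\quad(k-\rK)a=\ell\cV(k)f.
\end{equation}
\end{lemma}

\begin{proof}
Consider the Banach space of bounded holomorphic functions on $B_\delta$ whose values are bounded operators in $X$, with the supremum norm. By the Schwarz lemma, the divided difference
\[
(D\cV)(k):=\frac{\cV(k)-\cV(0)}{k}
\]
is an operator of norm at most $2/\delta$ in this space. Hence for small $\e$ the linear equation
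\begin{equation}\label{V}
\cV+\e\,\cV\cL\cG+\e\,(D\cV)\cL\Psi\ell=I
\end{equation}
is solved there by a Neumann series. As $DI=0$, the solution is $\cV=I-\e\cL\cG+O(\e^2)$. In particular, $\cV(k)$ is invertible. We put
\[
\cW:=-\e\cV(0)\cL\Psi=-\e\cL_1\Psi-\e^2\big(\cL_2-\cL_1\cG(0)\cL_1\big)\Psi+O(\e^3).
\]
Applying $\ell$ gives \eqref{K}.

By Lemma~\ref{l1}, the outgoing solutions of \eqref{eq} are the functions \eqref{free} for which $g+\e\cL u=f$. Take any $u$, $a$, $g$ as in \eqref{free} and apply \eqref{V} to $g$. Since $\ell g=ka$, the third term becomes $\e(\cV(k)-\cV(0))\cL\Psi a$, and we get
\[
\cV(k)(g+\e\cL u)+\cW a=g.
\]
Thus $g+\e\cL u=f$ is equivalent to $g=\cW a+\cV(k)f$. For this $g$, the condition $ka=\ell g$ reads $(k-\rK)a=\ell\cV(k)f$.
\end{proof}

\subsection{Continuation of the perturbed resolvent}

We now prove Theorem~\ref{t1}. If $k$ is not an eigenvalue of $\rK$, then \eqref{red} gives exactly one outgoing solution $u=\cR(k)f$, where
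\begin{equation}\label{R}
\cR(k):=\cG(k)\cV(k)+\big(\Psi+\cG(k)\cW\big)(k-\rK)^{-1}\ell\cV(k).
\end{equation}
This family is meromorphic. So are $a$ and $g$ in \eqref{red}, and hence so are $u_j$, $u^\bot$ and $c_j^\pm$, by \eqref{G} and \eqref{amp}.

Let $k_0$ be an eigenvalue of $\rK$, with Riesz projection $P$. It lies in $B_\delta$ because $\rK=O(\e)$. Write $\Psi+\cG(k)\cW=\sum_\nu k^\nu\Phi_\nu$ and $\ell\cV(k)=\sum_\nu k^\nu S_\nu$. The coefficients are $O(\delta^{-\nu})$ uniformly in $\e$. The residue of $k^\nu(k-\rK)^{-1}$ at $k_0$ is $\rK^\nu P$, so the residue of \eqref{R} is
\[
\Big(\sum_{\nu}\Phi_\nu\rK^\nu\Big)P\Big(\sum_\nu\rK^\nu S_\nu\Big)=\big(\Psi+O(\e)\big)\,P\,\big(\ell+O(\e)\big).
\]
For small $\e$ the left factor is injective and the right one is surjective. Therefore
\begin{equation}\label{rank}
\operatorname{rank}\operatorname*{res}_{k=k_0}\cR(k)=\operatorname{rank}P.
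\end{equation}
In particular, the poles are exactly the eigenvalues of $\rK$, and part~1 follows. Since $\Psi+\cG(k)\cW=\Psi+O(\e)$ is injective, the non-trivial outgoing solutions with $f=0$ are
\begin{equation}\label{state}
u=\Psi a+\cG(k)\cW a,\qquad\rK a=ka,\quad a\ne0.
\end{equation}
This proves part~3.

Let $k\in\Pi$. All $\RE\kappa_j$ are positive, so $\lambda$ is in the resolvent set of $\cH$, and \eqref{free} is the usual formula for $(\cH-\lambda)^{-1}g$. Taking $g=f-\e\cL u$, we see that
\begin{equation}\label{phys}
\text{for $k\in\Pi$, a solution of \eqref{eq} is outgoing if and only if it lies in $\Dom(\cH)$.}
\end{equation}
If $k$ is not a pole, it follows that $\cH_\e-\lambda$ is injective and maps $\cR(k)f$ to $f$. Any $\varphi\in L_2(\Omega)$ has the preimage $(I-\e\cR(k)\cL)(\cH-\lambda)^{-1}\varphi$, which depends boundedly on $\varphi$. This proves part~2.

For $p=1$ the sign $\tau$ enters nowhere. For $p>1$, take $u=v(t)\psi_1$ with a smooth $v$ equal to $e^{-\kappa_1|t|}$ for $|t|>1$. It solves \eqref{eq} with some $f\in X$ and is outgoing for $\tau$ but not for $-\tau$. So the two families differ. \qed

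\begin{remark}\label{rem}
This remark serves only for comparison. The matrix used in \cite{BZZ} is $\rM_\e:=\ell(I+\e\cL\cG)^{-1}\cL\Psi$. Multiplying \eqref{V} by $\ell$ on the left and by $\e(I+\e\cL\cG)^{-1}\cL\Psi$ on the right, we find
\[
k-\rK=\big(I-\e\,\ell(D\cV)(k)\cL\Psi\big)\big(k+\e\rM_\e(k)\big).
\]
The first factor is invertible. Hence $\det(k+\e\rM_\e(k))$ and $\det(k-\rK)$ have the same zeros with the same orders.
\end{remark}

\section{Poles of meromorphic continuations}\label{s5}

\subsection{Proof of Theorem~\ref{t2}}

The first assertion follows from Lemma~\ref{l2} and \eqref{rank}. By \eqref{K}, the numbers $k_{ij}/\e$ are the roots of the monic polynomial
\[
\det(z-\e^{-1}\rK)=\prod_{l=1}^N(z-\mu_l)^{q_l}+\e Q(z)+O(\e^2),
\]
where the error is estimated coefficientwise. Roots depend continuously on the coefficients, so exactly $q$ of them tend to $\mu$. We put $z=\mu+w$ and divide by the factors with $l\ne i$. In a fixed small disc around $w=0$, these $q$ roots are the zeros of a holomorphic function
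\begin{equation}\label{F}
F(w)=w^q+\e h(w)+O(\e^2),\qquad h(w):=\frac{Q(\mu+w)}{\prod_{l\ne i}(\mu+w-\mu_l)^{q_l}}.
\end{equation}
They satisfy $w^q=O(\e)$, which is \eqref{first}. \qed

\subsection{Proof of Theorem~\ref{t3}}

It suffices to treat $k_{ij}$, since the formulas for $\lambda_{ij}$ follow by squaring.

Let $2r\geqslant q$. Then $|h(w)|\leqslant C|w|^{q/2}$. At a zero of $F$, the number $\xi:=|w|^{q/2}$ therefore satisfies $\xi^2\leqslant C\e\xi+C\e^2$. Hence $\xi=O(\e)$, which is \eqref{a1}.

Let $2r<q$. Then $h(w)=w^r(\gamma+O(w))$, $\e=\eta^{q-r}$ and $\e^2\leqslant\eta^{q+1}$. Locally uniformly in $\zeta\in\C$ we obtain
\begin{equation}\label{scale}
\eta^{-q}F(\eta\zeta)=\zeta^r(\zeta^{q-r}+\gamma)+O(\eta).
\end{equation}
By the Hurwitz theorem, $r$ zeros of the left-hand side tend to $0$, and one tends to each $\zeta_j$. This accounts for all $q$ zeros of $F$. Each $\zeta_j$ is a simple root of the limit, so \eqref{scale} shows that the zero tending to it equals $\zeta_j+O(\eta)$. This is \eqref{a3}. For the other $r$ zeros we have $w^{q-r}=\e\zeta^{q-r}=o(\e)$, and \eqref{F} gives $\e w^r(\gamma+o(1))=O(\e^2)$. Hence $w^r=O(\e)$, which is \eqref{a2}. \qed

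\section{Emerging resonances and eigenvalues}\label{s6}

Let $k=k_{ij}$. By Theorem~\ref{t3}, $\RE k$ has the sign of $\alpha$ if $\alpha\ne0$, and $\IM k$ has the sign of $\beta$ if $\beta\ne0$. Let $u$ be any of the solutions \eqref{state}. We make two observations.
\begin{itemize}
\item[(A)] If $k\in\Pi$, then $u\in\Dom(\cH)$ by \eqref{phys}. So $\lambda_{ij}$ is an eigenvalue.
\item[(B)] Formula \eqref{amp} with $g=\cW a$ gives $c_s^+=a_s+O(\e|a|)$ for $s\in J$, so one of these amplitudes is non-zero. If $\RE k\leqslant0$, then $u\notin L_2(\Omega)$ by \eqref{out}. So $\lambda_{ij}$ is a resonance.
\end{itemize}

\subsection{Bottom of the spectrum}

For $p=1$, observation (A) applies if $\alpha>0$, and (B) applies if $\alpha<0$. This proves Theorem~\ref{t4}. \qed

\subsection{Internal thresholds}

Parts 1 and 2 of Theorem~\ref{t5} are again (A) and (B). In part 3 we have $\tau\IM k^2>0$, so $\RE\kappa_s(k)<0$. Since $q=1$, relations \eqref{K}, \eqref{first} and $\rK a=ka$ give $(\rM_1-\mu)a=O(\e|a|)$. The kernel of $\rM_1-\mu$ is spanned by $\mathbf e$, so we can normalize $a=\mathbf e+O(\e)$. Then $g=\cW a=-\e\cL_1\Psi\mathbf e+O(\e^2)$. As $\kappa_s(k)=\kappa_s(0)+O(\e^2)$, formula \eqref{amp} yields
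\[
2\kappa_s(k)\,c_s^\pm=-\e\int_\Omega e^{\pm\kappa_s(0)t}\,\overline{\psi_s}\,\cL_1\Psi\mathbf e\,dx+O(\e^2).
\]
By \eqref{gold}, one of the amplitudes $c_s^\pm$ is non-zero. Hence $u_s$ grows exponentially at one end, and $\lambda_{i1}$ is a resonance. This completes the proof of Theorem~\ref{t5}. \qed

\end{document}
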